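\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{quest}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Minimal entropy for uniform lattices in $(\PSL_2(\R))^n$:\\
local minimality and a bound independent of the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Merlin states that, on a compact quotient of $(\HH^2)^n$, the product of
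hyperbolic metrics minimizes the volume entropy at fixed volume. We do not obtain a proof
of this statement in full. We show that the form used in its original proof is not a
calibration when $n\geq2$. We then prove the sharp inequality on a $C^0$-neighbourhood of
the conformal class of the symmetric metric. For arbitrary metrics we prove it up to a
factor $\sqrt{8/17}$ on the entropy, and up to a factor $(4/5)^{1/4}$ when $n=2$.
\end{abstract}

\section{Introduction}

The volume entropy of a closed Riemannian manifold $(Y,g)$ measures the growth of balls
in its universal cover $\widetilde Y$:
\[h(g)=\lim_{R\to\infty}\frac1R\log\Vol B(y,R).\]
Throughout, $M=\Gamma\backslash(\HH^2)^n$ is a closed manifold and $g_0$ is the metric
with curvature $-1$ on each factor, so that $h(g_0)=\sqrt n$. After passing to a finite
cover, we assume that $\Gamma\subset(\PSL_2(\R))^n$. The lattice may be reducible or
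irreducible.

\begin{quest}
Does every metric $g$ on $M$ satisfy
\begin{equation}\label{sharp}
h(g)^{2n}\Vol(M,g)\geq h(g_0)^{2n}\Vol(M,g_0)\ ?
\end{equation}
\end{quest}

Questions of this kind go back to Gromov \cite{Gro}. The main theorem of Merlin \cite{Mer}
is a positive answer to this one. The aim of the present work was a simpler proof of that
theorem, and \textbf{it falls short of this aim}: for $n\geq2$ we do not prove
\eqref{sharp} for all metrics. What we prove is the following. Set
\[K_1=1,\qquad K_n=\frac54\Big(\frac{17}8\Big)^{n-2}\quad(n\geq2).\]

\begin{thm}[Main theorem]\label{main}
\leavevmode
\begin{enumerate}
\item Every metric $g$ on $M$ satisfies
$K_n\,h(g)^{2n}\Vol(M,g)\geq h(g_0)^{2n}\Vol(M,g_0)$.
\item The sharp inequality \eqref{sharp} holds on a $C^0$-open set of metrics which
contains the conformal class of $g_0$. In particular $g_0$ is a local minimum.
\end{enumerate}
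\end{thm}

At equal volumes, the first part gives $h(g)\geq0.68\,h(g_0)$ for all $n$, and
$h(g)\geq0.94\,h(g_0)$ for $n=2$.

The obstacle to a simplification is that the argument of \cite{Mer} has a gap. It rests on
a $2n$-form on the unit sphere of $L^2(\T^n)$, built from the cup product of $n$ Euler
cocycles. The comass of this form is computed only at the constant function. The reduction
to that point, at the start of \cite[\S3.4]{Mer}, replaces tangent vectors $f_i$ at
$\varphi$ by $\varphi f_i$. This preserves the value of the form, but it does not preserve
orthonormality, and the conclusion is false.

\begin{prop}\label{counter}
For $n\geq2$, the comass of the form $\Omega$ of \cite[\S3.1]{Mer} is strictly larger than
its value on orthonormal frames tangent to the Poisson embedding. Hence $\Omega$ does not
calibrate this embedding.
\end{prop}

These remarks concern the arXiv text; we have not checked the body of the journal version.
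Proposition \ref{counter} is not a counterexample to \eqref{sharp}. However, we know of no
complete proof of \eqref{sharp} for $n\geq2$.

The case $n=1$ is due to Katok \cite{Kat}. Besson, Courtois and Gallot treated the
conformal class of an irreducible locally symmetric metric in \cite{BCG1}, and all metrics
in rank one in \cite{BCG2}. Connell and Farb \cite{CF} applied the barycenter method factor
by factor to products without $\HH^2$ factors. We borrow a good deal from these works. The
families of measures, the calibration method and the Euler form of one circle come from
\cite{BCG1,BCG2}, and the integral identity \eqref{energy} follows the idea of the
conformal case in \cite{BCG1}. The barycenter is that of Douady and Earle \cite{DE}. The
product of the Euler forms is Merlin's form written in another way; for $n=2$ its cocycle
was used by Bucher \cite{Buc}. What we add is the example behind Proposition \ref{counter}
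and two corrections by exact forms.

Section \ref{method} sets up the calibration method. In paragraphs \ref{euler} and
\ref{product} we study the Euler forms and prove Proposition \ref{counter}. In paragraph
\ref{bary} we correct the area form of the barycenter, which is unbounded, and obtain the
first part of Theorem \ref{main}. In paragraphs \ref{correction} and \ref{inequality} we
correct the Euler forms and obtain the second part. Section \ref{appl} gives bounds on
degrees of maps and on the minimal volume.

\section{Calibration method}\label{method}

\subsection{The volume of a family of measures}

We use the disc model, with origin $o$. Let $d\theta$ be the Haar probability measure on
$\T^n=(\R/2\pi\Z)^n$, and let
\[P(x,\theta)=\prod_{j=1}^n\frac{1-|x_j|^2}{|x_j-e^{i\theta_j}|^2}\]
be the Poisson kernel. The map $x\mapsto P(x,\theta)d\theta$ is
$(\PSL_2(\R))^n$-equivariant.

Let $(Y,g)$ be a closed connected oriented $2n$-manifold and $f:Y\to M$ a smooth map. For
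Theorem \ref{main}, $f$ is the identity. A \emph{family} is a collection of probability
measures $\mu_y=\rho(y,\theta)d\theta$, with $\rho$ smooth and positive on
$\widetilde Y\times\T^n$, such that $\mu_{\gamma y}=f_*(\gamma)\mu_y$ for
$\gamma\in\pi_1(Y)$. One example is the Poisson family $\rho=P(\tilde f(y),\theta)$.

We write $\E$ for integration against $\mu_y$, and $d$ for the differential in $y$ at fixed
$\theta$. Put $U=d\log\rho$. Then $\E U=0$, and
\begin{equation}\label{diff}
d\,\E F=\E[dF+U\wedge F]
\end{equation}
for every function or form $F$ on $\widetilde Y$ depending on $\theta$. We regard $U$ as a
linear map from $T_y\widetilde Y$ to the real Hilbert space
\[H=\{u\in L^2(\mu_y):\E u=0\},\qquad\langle u,v\rangle=2\,\E[uv].\]
Let $\Vol(\mu)$ be the volume of $Y$ for the possibly degenerate metric
$U^*\langle\cdot,\cdot\rangle$. Up to a factor $8^n$, it is the volume of
$y\mapsto\sqrt{\rho(y,\cdot)}$ in the unit sphere of $L^2(\T^n)$.

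\begin{prop}[after \cite{BCG2}]\label{upper}
For every $c>h(g)$ there is a family with $\E|U|_g^2\leq c^2$ everywhere. It satisfies
$\Vol(\mu)\leq(c^2/n)^n\Vol(Y,g)$.
\end{prop}

\begin{proof}
Fix $h(g)<c'<c$. Smoothing the distance to a point of $\widetilde Y$ gives a smooth
function $\ell$, at bounded distance from it, with $|d\ell|\leq1+\varepsilon$. Let $\chi$
be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For
large $R$ put
\[\psi=\chi(\ell/R)e^{-c'\ell/2},\quad\psi_\gamma=\psi\circ\gamma^{-1},\quad
Z=\sum_\gamma\psi_\gamma^2,\quad
\rho=\frac1Z\sum_\gamma\psi_\gamma^2\,P(f_*(\gamma)o,\cdot).\]
The sums are locally finite, so this is a family. By Cauchy--Schwarz,
\[\E|U|_g^2\leq4\sum_\gamma\big|d(\psi_\gamma/\sqrt Z)\big|^2
\leq\frac4Z\sum_\gamma|d\psi_\gamma|^2
\leq(1+\varepsilon)^2\big(c'+O(1/R)\big)^2\,\frac1Z\sum_\gamma e^{-c'\ell\circ\gamma^{-1}}.\]
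Since $c'>h(g)$, the last series converges uniformly on a compact fundamental domain, and
$Z$ tends uniformly to its sum as $R\to\infty$. This proves the first claim. The pulled-back
metric has $g$-trace $2\E|U|_g^2$, so the second claim follows from the
arithmetic-geometric mean inequality.
\end{proof}

\subsection{Calibration theory}

The \emph{comass} of an alternating form on $H$ is its supremum on orthonormal frames. We
identify vectors of $H$ with linear forms, and we use the same letter for a form on $H$ and
for its pull-back by $U$. For $u,v\in H$,
\begin{equation}\label{simple}
\operatorname{comass}(u\wedge v\wedge\Theta)\leq|u\wedge v|\operatorname{comass}(\Theta).
\end{equation}
Indeed, a frame can be rotated within its span so that all its vectors but two are
orthogonal to $u$ and $v$.

Let $\vol_j$ be the $2$-form on $M$ given by the area form of the $j$-th factor.

\begin{prop}\label{calib}
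Let $\mu$ be a family with $\E|U|_g^2\leq c^2$. Let $\varpi_1,\dots,\varpi_n$ be closed
$2$-forms on $Y$, with $\varpi_j$ cohomologous to $f^*\vol_j$. Suppose that at each point
$\varpi_1\wedge\dots\wedge\varpi_n$ is the pull-back by $U$ of a form of comass at most
$K$. Then
\[K\,c^{2n}\Vol(Y,g)\geq|\deg f|\,h(g_0)^{2n}\Vol(M,g_0).\]
\end{prop}

\begin{proof}
By Stokes' theorem,
\[|\deg f|\Vol(M,g_0)=\Big|\int_Y\varpi_1\wedge\dots\wedge\varpi_n\Big|
\leq K\Vol(\mu)\leq K(c^2/n)^n\Vol(Y,g).\qedhere\]
\end{proof}

\section{Closed forms for $(\HH^2)^n$}

\subsection{Definition, invariance and closure of the Euler forms}\label{euler}

We reparametrize the $j$-th circle by the distribution function of its marginal:
\[t_j(y,\theta)=2\pi\,\mu_y\{\theta':0\leq\theta'_j\leq\theta_j\}\pmod{2\pi}.\]
Under $\mu_y$ the angle $t_j$ is uniformly distributed. So, for fixed $j$, the functions
$\cos kt_j,\sin kt_j$ ($k\geq1$) are orthonormal in $H$. The $j$-th \emph{Euler form} is
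\[\omega_j=\sum_{k\geq1}\frac1k\,\cos kt_j\wedge\sin kt_j.\]

\begin{lem}\label{closed}
The form $\omega_j$ descends to a closed form on $Y$, cohomologous to $f^*\vol_j$.
\end{lem}

\begin{proof}
Write $t=t_j$. The action of $\pi_1(Y)$ on $\widetilde Y\times\T^n$ preserves $U$ and adds
to $t$ a function of $y$ alone. This does not change $\omega_j$.

Put $a_k(u)=\E[e^{-ikt}u]$, so that $a_k\wedge\bar a_k=\frac i2\cos kt\wedge\sin kt$. By
the definition of $t$, the derivative of $dt$ with respect to the coordinate $t$ is the
logarithmic differential of the marginal density. This is the conditional expectation
$\E[U\mid t]=\sum_{k\neq0}a_ke^{ikt}$. Therefore
\begin{equation}\label{dt}
dt=\tau+A,\qquad\tau=\E[dt],\qquad A=\sum_{k\neq0}\frac{a_k}{ik}e^{ikt}.
\end{equation}
By \eqref{diff}, $d\tau=\E[U\wedge A]=\sum_{k\geq1}\frac2{ik}\bar a_k\wedge a_k=-\omega_j$
on $\widetilde Y$. Hence $\omega_j$ is smooth and closed.

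The same computation applies on $Y\times[0,1]$ to the linear interpolation between two
families. So the class of $\omega_j$ does not depend on the family. For $\rho=P$, at the
origin, $t_j=\theta_j$ and $U=2\sum_j\re(e^{-i\theta_j}dx_j)$. Thus $\omega_j=\vol_j$
there, and everywhere by invariance. The Poisson family on $Y$ therefore gives $f^*\vol_j$.
\end{proof}

\subsection{The comass of their product}\label{product}

Let $V\subset H$ be a subspace of dimension $2n$, with orthogonal projection $\pi_V$. Put
\[p_{jk}=\tfrac12\big(|\pi_V\cos kt_j|^2+|\pi_V\sin kt_j|^2\big).\]
Expanding the product and applying Hadamard's inequality, we get on an orthonormal basis
of $V$
\begin{equation}\label{hadamard}
|\omega_1\wedge\dots\wedge\omega_n|\leq\prod_j\sum_k\frac{p_{jk}}k
\leq\Big(\frac1n\sum_{j,k}\frac{p_{jk}}k\Big)^n.
\end{equation}
If $\mu_y$ is a product measure, all the functions $\cos kt_j,\sin kt_j$ are orthonormal.
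Then $\sum p_{jk}\leq n$, and the comass is $1$. This recovers the estimate of \cite{Mer}
at the constant function. With Propositions \ref{upper} and \ref{calib}, it also proves
\eqref{sharp} for $n=1$. From now on $n\geq2$.

\begin{proof}[Proof of Proposition \ref{counter}]
We first identify Merlin's form. Let $e(a,b,c)=\pm1$ be the cyclic orientation of three
points of the circle. Let $\mu=\varphi^2d\theta$, and for tangent vectors $\varphi u_l$ at
$\varphi$ let $\nu_l=u_l\mu$. By definition, $\Omega(\varphi u_1,\dots,\varphi u_{2n})$ is
the integral against $\mu\otimes\nu_1\otimes\dots\otimes\nu_{2n}$ of the alternation of
\[\prod_{j=1}^ne\big(\theta_j^{(2j-2)},\theta_j^{(2j-1)},\theta_j^{(2j)}\big),
\qquad\theta^{(0)},\dots,\theta^{(2n)}\in\T^n.\]
For distinct points of $[0,2\pi)$ we have
$e(a,b,c)=\operatorname{sgn}(c-b)-\operatorname{sgn}(c-a)+\operatorname{sgn}(b-a)$.
The $\nu_l$ have mass zero. So integrating two cyclically consecutive arguments of the
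$j$-th factor against $\nu_l,\nu_{l'}$ gives a number independent of the third argument,
namely
\[\iint\operatorname{sgn}(\theta_j'-\theta_j)\,d\nu_l(\theta)\,d\nu_{l'}(\theta')
=\frac1\pi\E[A(u_l)u_{l'}]=\frac1{2\pi}\omega_j(u_l,u_{l'}).\]
In each term of the alternation, integrate two variables at a time, from both ends of the
product towards the variable $\theta^{(p)}$ which carries $\mu$. If $p$ is odd, the last
step produces a minus sign, which cancels the sign $(-1)^p$ of the alternation. We obtain
\[\Omega(\varphi u_1,\dots,\varphi u_{2n})
=\frac1{\pi^n(2n)!}\,(\omega_1\wedge\dots\wedge\omega_n)(u_1,\dots,u_{2n}).\]
Since $\|\varphi u\|_{L^2}^2=|u|^2/2$, it suffices to find a smooth positive density at
which $\omega_1\wedge\dots\wedge\omega_n$ has comass larger than $1$. Take
\[\varphi^2=1+2\varepsilon\cos(2\theta_1-\theta_2)+2\varepsilon\cos(2\theta_2-\theta_1),
\qquad0<\varepsilon<\tfrac14.\]
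The marginals are uniform, so $t_j=\theta_j$. The $2n$ functions
$\cos\theta_j,\sin\theta_j$ are orthonormal in $H$, because the frequencies $\pm(2,-1)$ and
$\pm(-1,2)$ occur in none of their pairwise products. Moreover
\[\E[e^{i\theta_2}\mid\theta_1]=\varepsilon e^{2i\theta_1},\qquad
\E[e^{i\theta_1}\mid\theta_2]=\varepsilon e^{2i\theta_2}.\]
Put $\alpha_j=\cos\theta_j\wedge\sin\theta_j$. On the span of these $2n$ functions,
\[\omega_1=\alpha_1+\tfrac{\varepsilon^2}2\alpha_2,\qquad
\omega_2=\alpha_2+\tfrac{\varepsilon^2}2\alpha_1,\qquad\omega_j=\alpha_j\quad(j\geq3).\]
The product takes the value $1+\varepsilon^4/4>1$ on this orthonormal frame.
\end{proof}

For two factors the excess is bounded as follows.

\begin{lem}\label{two}
The comass of $\omega_1\wedge\omega_2$ is always at most $5/4$.
\end{lem}

\begin{proof}
On a $4$-dimensional subspace $V$, write
$\omega_j=\lambda_1v_1\wedge v_2+\lambda_2v_3\wedge v_4$ in an orthonormal basis, with
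$1\geq\lambda_1\geq\lambda_2\geq0$. Some unit vector $v\in V$ is orthogonal to $\cos t_j$
and $\sin t_j$, so $\lambda_2\leq|\omega_j(v,\cdot)|\leq1/2$. Thus both restrictions have
Euclidean norm at most $\sqrt{5/4}$, and Cauchy--Schwarz concludes.
\end{proof}

\subsection{A bounded form of rank four}\label{bary}

For the other factors we want to use \eqref{simple}, but the series $\sum1/k$ diverges. The
area form pulled back by the barycenter is decomposable, but unbounded. An exact correction
removes this defect.

\begin{lem}\label{rankfour}
There is a closed form $\omega_j'$ on $Y$, cohomologous to $f^*\vol_j$, which at each point
is the pull-back of a sum of two decomposable forms on $H$, of norms at most $1$ and $9/8$.
\end{lem}

\begin{proof}
By \cite[\S2]{DE}, a probability measure without atoms on the circle has a unique
barycenter in the disc, which depends equivariantly on the measure. For the $j$-th marginal
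it is the point $z=z(y)$ defined by
\[\E\zeta=0,\qquad\zeta=\frac{e^{i\theta_j}-z}{1-\bar ze^{i\theta_j}}.\]
Put $m=\E\zeta^2$, $m'=\E\zeta^3$, $r=|m|<1$ and $s=\sqrt{1-r^2}$. Differentiation gives
\[d\zeta=-\epsilon+i\sigma\zeta+\bar\epsilon\zeta^2,\qquad
\epsilon=\frac{dz}{1-|z|^2},\qquad i\sigma=\frac{z\,d\bar z-\bar z\,dz}{1-|z|^2}.\]
Since $r<1$, the implicit function theorem shows that $z$ is smooth. By \eqref{diff},
\begin{equation}\label{moments}
\epsilon-m\bar\epsilon=\E[\zeta U],\qquad
Dm:=dm-2i\sigma m=\E[\zeta^2U]+2m'\bar\epsilon.
\end{equation}
The pull-back of the area form by $z$ is $\alpha=4\re\epsilon\wedge\im\epsilon=-d\sigma$.
It is cohomologous to $f^*\vol_j$ on $Y$, by the geodesic homotopy from $z$ to
$\tilde f_j$. A deck transformation multiplies $\zeta$ by a function of $y$ of modulus one,
and multiplies $m$ and $Dm$ by its square. So the $1$-form
\[\beta=\frac{\im(\bar m\,Dm)}{2(1+s)}\]
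descends to $Y$. Where $m\neq0$ it equals $\frac{1-s}2(d\arg m-2\sigma)$. Hence
\[\omega_j':=\alpha-d\beta=s\,\alpha-\frac1{2s}\re Dm\wedge\im Dm.\]
At the zeros of $m$ this formula follows directly from the definition of $\beta$.

We now estimate the two terms at a given point. For a complex function $F$, the form
$\E[\re F\,U]\wedge\E[\im F\,U]$ has norm $\frac12\sqrt{\det\Cov F}$ on $H$, where $\Cov F$
is the covariance matrix of $(\re F,\im F)$. After a rotation, $m=r$. Writing
$\zeta=\zeta_1+i\zeta_2$, we have $\Cov\zeta=\frac12\operatorname{diag}(1+r,1-r)$. By
\eqref{moments},
\[\epsilon=\E[FU],\qquad Dm=\E[F'U],\qquad
F=\frac{\zeta_1}{1-r}+\frac{i\zeta_2}{1+r},\qquad F'=\zeta^2-m+2m'\bar F.\]
Since $\sqrt{\det\Cov F}=1/(2s)$, the form $s\alpha$ has norm $1$.

Next, $\E[\zeta^2\zeta_1]=m'/2$ and $\E[\zeta^2\zeta_2]=-im'/2$. Thus
\[\zeta^2-m=m'\Big(\frac{\zeta_1}{1+r}-\frac{i\zeta_2}{1-r}\Big)+R,\]
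with $R$ orthogonal to $1,\zeta_1,\zeta_2$. Taking norms gives
$\E|R|^2=s^2(1-\lambda^2)$, where $\lambda=|m'|/s^2$. In particular $\lambda\leq1$. Now
\[F'=\frac{m'}{s^2}\big((3+r)\zeta_1-i(3-r)\zeta_2\big)+R.\]
Let $\Delta=\frac12\operatorname{diag}\big((3+r)^2(1+r),(3-r)^2(1-r)\big)$, and note that
$\Delta\geq s^2I$. After a rotation of $F'$,
\[\Cov F'\leq\lambda^2\Delta+(1-\lambda^2)s^2I\leq\Delta.\]
So the second term has norm at most $\frac1{4s}\sqrt{\det\Delta}=(9-r^2)/8\leq9/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
By \eqref{simple} and Lemmas \ref{two} and \ref{rankfour}, the form
$\omega_1\wedge\omega_2\wedge\omega_3'\wedge\dots\wedge\omega_n'$ has comass at most $K_n$.
Apply Propositions \ref{upper} and \ref{calib}, and let $c\to h(g)$.
\end{proof}

\subsection{A correction of the Euler forms}\label{correction}

In the example of paragraph \ref{product}, the excess has order four in the correlations
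between the factors. We now build exact forms which gain a term of order two. Below, $C$
and the constants in $O(\cdot)$ depend only on $n$. We measure the correlations of $\mu_y$
by the number $\delta\geq0$ given by
\[\delta^2=\sum_{j\neq j'}\ \sum_{k,l\neq0}
\frac{\big|\E\,e^{i(kt_j+lt_{j'})}\big|^2}{|kl|}.\]
For each pair $(j,j')$, Bessel's inequality shows that the numerators have sum at most $1$
in each row and each column. By Cauchy--Schwarz, the series converges, and the terms with
$\max(|k|,|l|)>N$ contribute $O(N^{-1/2})$.

Consider the pairs $(j,w)$, where $w$ is one of the functions $e^{\pm it_{j'}}$ with
$j'\neq j$. For such a pair, write $t=t_j$, keep the notation \eqref{dt}, and put
\[m_k=\E[e^{-ikt}w],\qquad Q=\sum_{k\geq1}\frac{\bar m_km_{k+1}}k,\qquad
\beta_{j,w}=2\im(Q\,\bar a_1).\]
The $m_k$ decay rapidly, $m_0=0$, and $\sum_{k\in\Z}|m_k|^2\leq1$. Adding functions of $y$
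to the angles does not change $\beta_{j,w}$. So $\beta_j=\sum_w\beta_{j,w}$ is a smooth
$1$-form on $Y$. Finally put
\[S=\sum_{(j,w)}\sum_{k\geq1}\frac{|m_k|^2}k,\qquad S_1=\sum_{(j,w)}|m_1|^2.\]
We have $S_1\leq S\leq\delta^2$. Since $\bar w$ occurs together with $w$, each pair
satisfies $\sum_{k\neq0}|m_k|^2/|k|\leq S$.

\begin{lem}\label{gain}
At each point, $d\beta_j$ is the pull-back of a $2$-form $B_j$ on $H$ such that
\[\operatorname{comass}(B_j)\leq C\sqrt S,\qquad
\sum_jB_j(\cos t_j,\sin t_j)\geq S-2S_1-C\delta S.\]
\end{lem}

\begin{proof}
Add functions of $y$ to the angles so that all the forms $\tau$ of \eqref{dt} vanish at the
given point. Fix $(j,w)$, and denote by $t',A',a_l'$ the objects attached to $j'$. By
\eqref{diff},
\[da_1=-\sum_{k\neq0,1}\frac1k\,a_k\wedge a_{1-k},\qquad
dm_k(u)=\E\big[e^{-ikt}w\,\big(u\pm iA'(u)-ikA(u)\big)\big].\]
These formulas make sense on all of $H$. They define $dQ$ on $H$, and we set
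\[B_j=\sum_w2\im(dQ\wedge\bar a_1+Q\,d\bar a_1).\]
The form $da_1$ has comass $O(1)$ and vanishes on $(\cos t,\sin t)$. Also $Q=O(S)$. It
remains to study $dQ(u)$ for a unit vector $u$.

\emph{The upper bound.} The terms $\E[e^{-ikt}w(u\pm iA'(u))]$ form a sequence of
$\ell^2$-norm $O(1)$, so they contribute $O(\sqrt S)$ to $dQ(u)$. The remaining term of
$dm_k(u)$ is $-k\sum_{l\neq0}\frac{a_l}l\,m_{k-l}$, where $a_l=a_l(u)$. After a shift of
indices, its contribution to $dQ(u)$ is
\[\sum_{l\neq0}\frac{a_l}l\sum_{p\neq0}
\Big(\mathbf 1_{p>l}-\mathbf 1_{p>0}-\frac{\mathbf 1_{p>0}}p\Big)\bar m_p\,m_{p+1-l}.\]
The terms with $1/p$ give $O(\sqrt S)$, because $\sum|a_l/l|=O(1)$. The other terms cancel
unless $|p|\leq|l|$. By Cauchy--Schwarz their sum is bounded by
\[\Big(\sum_{0<|p|\leq|l|}\frac{|a_l|^2}{|l|}\Big)^{1/2}
\Big(\sum_{p\neq0,\ l}\frac{|m_p|^2|m_{p+1-l}|^2}{|p|}\Big)^{1/2}\leq\sqrt S.\]
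This proves the first inequality.

\emph{The lower bound.} Let $u=ae^{it}+\bar ae^{-it}$, so that $a=a_1(u)$. Then
\[dm_k(u)=(1-k)m_{k-1}\,a+(1+k)m_{k+1}\,\bar a+r_k,\qquad
r_k=\pm\sum_{l\neq0}\frac{a_l'(u)}l\,\E\big[e^{-ikt+i(l\pm1)t'}\big].\]
For this $u$, the definition of $S$ gives $\sum_l|a_l'(u)|^2/|l|\leq CS$. When $k\geq1$,
the term of $r_k$ with $l\pm1=0$ vanishes. By Cauchy--Schwarz,
$\sum_{k\geq1}|r_k|^2/k\leq C\delta^2S$. So the $r_k$ contribute $O(\delta S)$ to $dQ(u)$.
The rest of $dQ(u)$ has the form $Xa+X'\bar a$, with
\[X=\sum_{k\geq1}\frac{(1+k)|m_{k+1}|^2-k|m_k|^2}k
=\sum_{k\geq1}\frac{|m_{k+1}|^2}k-|m_1|^2
\geq\sum_{k\geq1}\frac{|m_k|^2}k-2|m_1|^2.\]
Since $(a_1\wedge\bar a_1)(\cos t,\sin t)=i/2$, the pair $(j,w)$ contributes
$X+O(\delta S)$ to $B_j(\cos t,\sin t)$. Summing over the pairs proves the second
inequality.
\end{proof}

\subsection{The calibrating inequality}\label{inequality}

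\begin{prop}\label{local}
There are $\kappa,\delta_0>0$, depending only on $n$, such that
\[\Theta=(\omega_1-\kappa B_1)\wedge\dots\wedge(\omega_n-\kappa B_n)\]
has comass at most $1$ whenever $\delta\leq\delta_0$.
\end{prop}

\begin{proof}
The number $\kappa\in(0,1)$ is specified at the end; the constants $C$ do not depend on it.
Suppose that there is a sequence of measures with $\delta\to0$, and of $2n$-dimensional
subspaces $V$ on whose orthonormal bases $|\Theta|>1$. All limits are taken along this
sequence. Let
\[(e_1,\dots,e_{2n})=(\cos t_1,\sin t_1,\dots,\cos t_n,\sin t_n),\]
let $\Pi$ be the span of these vectors, and let $G$ be their Gram matrix.

\emph{Step 1: $V$ approaches $\Pi$.} We have $p_{jk}\leq1$, and $\sum_kp_{jk}\leq n$ for
each $j$. For fixed $N$, the functions $\cos kt_j,\sin kt_j$ with $k\leq N$ and $j\leq n$
are asymptotically orthonormal, so $\sum_j\sum_{k\leq N}p_{jk}\leq n+o(1)$. Since
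$B_j\to0$, inequality \eqref{hadamard} gives
\[n-o(1)\leq\sum_{j,k}\frac{p_{jk}}k\leq\frac12\sum_jp_{j1}+\frac n2+\frac{n^2}N+o(1).\]
As $N$ is arbitrary, $p_{j1}\to1$ for all $j$. So $V$ eventually has a basis
$v=(v_1,\dots,v_{2n})$ with $\langle v_a,e_b\rangle=\mathbf 1_{a=b}$, and $v_a-e_a\to0$.

\emph{Step 2: the volume of this basis.} Write $v_a=e_a^*+v_a^\perp$, where $(e_a^*)$ is
the basis of $\Pi$ dual to $(e_a)$ and $v_a^\perp\perp\Pi$. Put
\[D=S_1+\sum_a|v_a^\perp|^2,\]
so that $D\to0$. The matrix $G-I$ has zero diagonal, and the squares of its entries add up
to $2S_1$. Hence $|e_a^*-e_a|=O(\sqrt{S_1})$ and $\det G=1-S_1+o(S_1)$. The Gram matrix of
$v$ is $G^{-1}+(\langle v_a^\perp,v_b^\perp\rangle)$. Therefore
\begin{equation}\label{volume}
|v_1\wedge\dots\wedge v_{2n}|=1+\tfrac12D+o(D).
\end{equation}

\emph{Step 3: the value of $\Theta$.} Write $\omega_j=e_{2j-1}\wedge e_{2j}+\eta_j$ and
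$\xi_j=\eta_j-\kappa B_j$. By the choice of $v$,
\begin{equation}\label{expand}
\Theta(v)=1+\sum_j\xi_j(v_{2j-1},v_{2j})+O\big(\max_{j,a,b}|\xi_j(v_a,v_b)|^2\big).
\end{equation}
We have $|\eta_j(u,u')|\leq\|u\|_j\|u'\|_j$ for the seminorm defined by
\[\|u\|_j^2=\sum_{k\geq2}\frac{\langle u,\cos kt_j\rangle^2+\langle u,\sin kt_j\rangle^2}k
\leq\frac{|u|^2}2.\]
This seminorm vanishes on $e_{2j-1}$ and $e_{2j}$, and it is $O(\sqrt S)$ on unit vectors
of $\Pi$. So $\|v_a\|_j\leq C(\sqrt S+\sqrt D)$ for all $a$, and
$\|v_a\|_j\leq|v_a^\perp|/\sqrt2+C\sqrt{SD}$ for $a=2j-1,2j$. Together with Lemma
\ref{gain} and $|v_a-e_a|=O(\sqrt D)$, this gives, for small $\delta$,
\begin{align*}
\sum_j\eta_j(v_{2j-1},v_{2j})&\leq\tfrac14D+o(D),\\
\sum_jB_j(v_{2j-1},v_{2j})&\geq S-2D-C\delta S-C\sqrt{SD}\geq\tfrac12S-CD,\\
|\xi_j(v_a,v_b)|&\leq C(S+D+\kappa\sqrt S).
\end{align*}
Inserting these in \eqref{expand}, we find $\Theta(v)\to1$ and
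\[\Theta(v)\leq1+\big(\tfrac14+C\kappa+o(1)\big)D
-\big(\tfrac\kappa2-C\kappa^2-CS\big)S.\]
Take $\kappa$ with $C\kappa\leq1/8$ for this last constant $C$. Since $S\to0$, eventually
$0<\Theta(v)\leq1+(\frac38+o(1))D$. By \eqref{volume}, this is at most
$|v_1\wedge\dots\wedge v_{2n}|$, a contradiction.
\end{proof}

It remains to check that $\delta$ is small when $g$ is close to $g_0$. Take $Y=M$ and
$f=\mathrm{id}$, and compute norms and divergences with $g_0$. The form $U_0=d\log P$
satisfies $|U_0|^2=n$. Since $P$ is harmonic, $\operatorname{div}U_0=-n$. For any family,
$\E U_0$ descends to $M$ and has divergence $\E\langle U,U_0\rangle-n$. The integral of this
function vanishes, so
\begin{equation}\label{energy}
\int_M\E|U-U_0|^2\,dv_{g_0}=\int_M\big(\E|U|^2-n\big)\,dv_{g_0}.
\end{equation}

\begin{lem}\label{near}
There is $\varepsilon>0$, depending on $(M,g_0)$, such that every family with
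$\E|U|_{g_0}^2\leq n+\varepsilon$ everywhere satisfies $\delta\leq\delta_0$ everywhere.
\end{lem}

\begin{proof}
Otherwise there are such families $\mu^q$, for $\varepsilon=1/q$, and points $x_q$ where
$\delta>\delta_0$. By cocompactness we may assume $x_q\to x_\infty$. The maps
$x\mapsto\mu_x^q$ are uniformly Lipschitz in total variation. Along a subsequence,
$\mu_x^q$ therefore converges weakly for every $x$ to a probability measure $\mu_x$, which
depends continuously on $x$.

For $\phi\in C^0(\T^n)$, the function $x\mapsto\int\phi\,P(x,\cdot)^{-1}d\mu_x^q$ has
differential $\E[\phi P^{-1}(U-U_0)]$. By \eqref{energy} this tends to $0$ in
$L^2_{\mathrm{loc}}$, so the limit function is constant. Thus $\mu_x=P(x,\cdot)\mu_o$. All
these measures have mass one, so the Poisson integral of $\mu_o$ is identically $1$.
Expanding $P$ in Fourier series, we get $\mu_o=d\theta$.

Hence $\mu^q_{x_q}$ converges weakly to the product measure $P(x_\infty,\theta)d\theta$.
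Its marginals have no atoms, so the distribution functions $t_j$ converge uniformly. Each
term of the series defining $\delta^2$ then tends to $0$. The tails are uniformly small, so
$\delta\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
Choose $L>1$ with $L^2n<n+\varepsilon$, and suppose that $L^{-1}g_0\leq g\leq Lg_0$. Then
$h(g)^2\leq Ln$. For $c>h(g)$ close to $h(g)$, the family of Proposition \ref{upper}
satisfies $\E|U|_{g_0}^2\leq Lc^2\leq n+\varepsilon$. By Lemma \ref{near} and Proposition
\ref{local}, Proposition \ref{calib} applies to the forms $\omega_j-\kappa\,d\beta_j$ with
$K=1$. Letting $c\to h(g)$ gives \eqref{sharp}. By scale invariance, \eqref{sharp} holds
near every constant multiple of $g_0$.

Now let $g=e^{2\phi}g_0$ with $\phi$ nonconstant. Identity \eqref{energy}, Proposition
\ref{upper} and H\"older's inequality give
\[n\Vol(M,g_0)\leq h(g)^2\int_Me^{2\phi}dv_{g_0}
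<h(g)^2\Vol(M,g)^{1/n}\Vol(M,g_0)^{1-1/n}.\]
So \eqref{sharp} is strict at $g$. Entropy and volume are continuous in the $C^0$ topology,
so it also holds near $g$.
\end{proof}

\section{Applications}\label{appl}

The degree theorem and the estimate of the minimal volume stated in \cite{Mer} hold with
the extra factor $K_n$.

\begin{cor}
Let $(Y,g)$ be a closed connected oriented Riemannian $2n$-manifold. Every continuous map
$f:Y\to M$ satisfies
\[K_n\,h(g)^{2n}\Vol(Y,g)\geq|\deg f|\,h(g_0)^{2n}\Vol(M,g_0).\]
\end{cor}

\begin{proof}
Replace $f$ by a homotopic smooth map. The proof of the first part of Theorem \ref{main}
was written in this generality.
\end{proof}

\begin{cor}
Every metric $g$ on $M$ with sectional curvatures in $[-1,1]$ satisfies
\[\Vol(M,g)\geq\frac1{K_n}\Big(\frac{\sqrt n}{2n-1}\Big)^{2n}\Vol(M,g_0).\]
\end{cor}

\begin{proof}
Such a metric has $\operatorname{Ric}\geq-(2n-1)g$, so $h(g)\leq2n-1$ by Bishop's
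comparison theorem. Apply the first part of Theorem \ref{main}.
\end{proof}

\end{document}
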